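# Uphill currents in the noise-reduced Wolf–Villain model of epitaxial growth in 1+1 and 2+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossover of the Wolf–Villain model to Edwards–Wilkinson scaling is attributed to a downhill current on tilted substrates, and it has been tested mainly with noise reduction. We analyze the tilted model rigorously for a large noise reduction parameter $N$ and find uphill currents in both dimensions. In 1+1 D the growth exponent is exactly $3/8$ for $N^{4-\epsilon}$ layers. On a ring with small tilt the current is exponentially small in $N$ and strictly uphill, opposite in sign to the currents reported from simulations. In 2+1 D we obtain the noiseless current in closed form for every slope, and it never gives a positive definite Edwards–Wilkinson term. Step flow at a generic small tilt is unstable and breaks down after a number of layers of order $\ln N$.

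---

Lattice models of kinetic roughening are classified by the way their fluctuations grow [1]. The surface width increases as $t^\beta$. In models with anomalous scaling the mean square step height increases as well, as $t^\lambda$ [2].

When the deposited material is conserved, the coarse-grained height is expected to obey

$$\partial_t h=-\nabla\cdot{\bf j}+\eta .\tag{1}$$

At long wavelengths the decisive quantity is the current ${\bf j}({\bf m})$ on a surface of slope ${\bf m}$. It contributes a term $\sum\nu_{ij}\partial_i\partial_jh$ with $\nu_{ij}=-\partial j_i/\partial m_j$. A positive definite $\nu$ gives Edwards–Wilkinson (EW) scaling [3], with $\beta=1/4$ in 1+1 D. If $\nu=0$, the linear fourth-order equation gives $\beta=3/8$ and $\lambda=1/4$. A negative direction of $\nu$ signals an instability.

It has proved hard to decide which case applies to the model of Wolf and Villain (WV) [4]. Krug, Plischke and Siegert [5] measured a small downhill current and predicted a late crossover to EW scaling. Šmilauer and Kotrla [6] observed $\beta_{\rm eff}\approx0.37$ followed by $0.33$ in 1+1 D, and found signs of the final EW regime in both 1+1 and 2+1 D.

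Later studies used noise reduction [7,8], on the assumption that it preserves the universality class. They reported $\beta\approx0.26$ and a downhill current in 1+1 D [9,10], but mounds in 2+1 D [10,11]. The mounds were attributed to motion along step edges toward kinks [11–13], a mechanism absent in 1+1 D. The corresponding current was calculated in a mesoscopic step model by Politi and Krug [14]. Renormalization of a regularized master equation reproduces this picture [15]. To our knowledge, no controlled calculation from the WV rule has given the current, a growth exponent or the instability.

Here we give such a calculation for tilted substrates and large $N$. We show that (i) in 1+1 D, $\beta=3/8$ and $\lambda=1/4$ for $N^{4-\epsilon}$ layers, (ii) the current in 1+1 D at small tilt is uphill, (iii) the noiseless current in 2+1 D is never downhill, and (iv) step flow in 2+1 D is unstable at generic small tilts. These results concern long but finite times. They do not settle the limit $t\to\infty$ for $N=1$ on an untilted substrate.

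The rules are as follows. The substrate has dimension $d=1$ or $2$ and side $L$, and the slope ${\bf m}={\bf M}/L$ is imposed by $h(x+L{\bf e}_i)=h(x)+M_i$. Let $k(x)$ be the number of nearest neighbors of $x$ that are higher than $x$. A particle landing at $x$ stays there unless some neighbor has a larger $k$. In that case it moves to a neighbor with the largest $k$, ties being broken uniformly. The particle advances a counter at its final site. When the counter reaches $N$, the height rises by one and the counter is reset. The original model is $N=1$.

Particles land at rate $N$ per site, so time is measured in layers. Let $Nr_x(h)$ be the rate at which particles end at $x$, and let $D_x(h)$ be the mean displacement of a particle landing at $x$. The current measured up to time $t$ is

$${\bf J}(t)=\frac1{L^dt}\Big\langle\int_0^t\sum_xD_x\,ds\Big\rangle .\tag{2}$$

We take all $m_i\ge0$, so a positive current is uphill.

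It is convenient to describe the surface by arrival times. An *event* $e=(x,n)$ is the rise of column $x$ to height $n$, and it occurs at time $T(e)$. After $(x+L{\bf e}_i,n+M_i)$ is identified with $(x,n)$, the events form an abelian group. Put $\tau(e)=n-{\bf m}\cdot x$. Each unit interval of $\tau$ contains $L^d$ events.

By the random time-change representation of Markov jump processes [16], the number of particles that have ended at $x$ equals $\Pi_x(N\int r_x\,dt)$, with independent unit Poisson processes $\Pi_x$. Hence

$$\int_{T(x,n-1)}^{T(x,n)}r_x\,dt=\xi(x,n)\equiv1+\eta(x,n),\tag{3}$$

where the $\xi$ are independent averages of $N$ unit exponential variables.

For $\xi\equiv1$, Eq. (3) is solved by $T=\tau$, that is, by $h=\lfloor t+{\bf m}\cdot x\rfloor$. Indeed all sites then pass through the same cycle, and $\sum_xr_x=L^d$. We call this solution *ideal step flow*.

The random model is started from the state of this flow at $t=0$, counters included. For the slopes in Theorems 1, 2 and 4 the counters are integers if $N$ is an even multiple of the common denominator of the $m_i$, which we assume. Thus $T=\tau$ and $\eta=0$ for $\tau\le0$, while events with $0<\tau\le1$ involve only a fixed fraction of the $N$ exponentials. For $c<1$,

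$$\langle e^{Nc\eta}\rangle\le e^{N\psi(c)},\qquad\psi(c)=-\ln(1-c)-c\ge0,\tag{4}$$

with equality when $\tau>1$.

The $\xi$ determine the trajectory. So if a proposed set of times satisfies (3), with $r_x>0$ just before each rise, these are the true times. If this is checked up to some value of $\tau$, the conclusion holds until the first later event occurs. Events with $\tau>0$ automatically receive positive times, because the first $\xi$ at each site exceeds the initial content of its counter.

We begin with 1+1 D and $0<m<1/3$. For $e=(x,n)$ write $T_j=T(x+j,n)$ and $T'_j=T(x+j,n-1)$, and call $g(e)=T_0-T_1$ the *gap*. Since the surface rises at unit speed, fluctuations of $T$ measure those of the height, and $g$ measures the local slope. Suppose that for all events

$$g>0,\qquad T'_{-1}<T_2 .\tag{5}$$

The surface is then a staircase whose terraces are at least three sites wide. The site at the foot of each step has $r=3$, its two neighbors have $r=0$, and all other sites have $r=1$. The two moves at each step cancel, so $\sum_xD_x=0$. (The same cancellation underlies the vanishing current of the Das Sarma–Tamborenea model [1].) Equation (3) becomes

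$$(T_2-T'_{-1})+3(T_0-T_1)=\xi .\tag{6}$$

This is a recursion in $\tau$. Let $T^{\rm lin}$ be its solution, whether or not (5) holds. From now on $g$ denotes the gaps of $T^{\rm lin}$.

Let $\sigma=(-1,0)$ be the advance of a step by one site. Define the shifts $Sf(e)=f(e-\sigma)$, $Wf(x,n)=f(x,n-1)$ and $U=WS^{-1}$. Then $f=T^{\rm lin}-\tau$ satisfies $(Q-U)f=\eta$, where $Q=3-3S+S^2$. We shall use the identities

$$zQ(z)=1-(1-z)^3,\qquad |Q(z)|^2=1+3|1-z|^4\quad(|z|=1).\tag{7}$$

The first shows that the long-wave form of (6) is $\partial_tf=-\partial_x^3f-\tfrac32\partial_x^4f+\eta$.

Let $K=\sum_{n\ge0}U^nQ^{-n-1}\delta_0$ be the response to a unit source. Here $Q^{-1}$ is a convergent power series in $S$, because the roots of $Q$ have modulus $\sqrt3$. Put $A=(1-S)K$ and $B=(1-S)^2K$. Then

$$f=K*\eta,\qquad g=m+A*\eta .\tag{8}$$

**Theorem 1.** *Fix a rational $m\in(0,1/3)$ and $\epsilon,\alpha>0$. Let $N,t\to\infty$ with $t\le N^{4-\epsilon}$ and $5t/m\le L\le N^\alpha$. With probability tending to one, $T=T^{\rm lin}$ for all events with $\tau\le t$. For $\tau(e)=t$,*

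$${\rm Var}\,T^{\rm lin}(e)\simeq\frac{\Gamma(1/4)}{3^{5/4}\pi}\frac{t^{3/4}}N,\qquad{\rm Var}\,g(e)\simeq\frac{\Gamma(3/4)}{3^{3/4}\pi}\frac{t^{1/4}}N .\tag{9}$$

*Proof.* On the infinite line, $K(-r,n)$ is the coefficient of $z^r$ in $z\Lambda^{n+1}$, where $\Lambda=1/(zQ)$. It vanishes unless $n\ge0$ and $r\ge-n$, and it belongs to $\tau=n+mr$. The part with $\tau<3t$ thus spans fewer than $L$ sites and is the same on the ring.

For $z=e^{i\kappa}$, Eq. (7) gives $|\Lambda|^{-2}=1+48\sin^4(\kappa/2)$ and $d\Lambda/d\kappa=O(\kappa^2)$. Parseval's identity and Laplace's method yield, for large $n$,

$$\sum_rK^2\simeq\frac{\Gamma(1/4)}{4\pi(3n)^{1/4}},\qquad\sum_rA^2\simeq\frac{\Gamma(3/4)}{4\pi(3n)^{3/4}},\qquad\sum_rr^2K^2\le Cn^{3/4}.$$

By the last bound, for any fixed $\delta>0$ the terms with $|r|>\delta t$ and $n\le5t$ contribute $o(1)$. The restriction $\tau<t$ may therefore be replaced by $n<t$ to leading order. Now $N\,{\rm Var}\,T^{\rm lin}(e)$ lies between the sums of $K^2$ over $\tau<t-1$ and over $\tau<t$, and likewise for $g$ with $A$. Summing over $n$ gives (9).

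Take $\delta$ so small that $|g-m|<\delta$ and $|\eta|<\delta$ imply (5), and imply that each layer takes a time between $1/2$ and $3/2$. By (4) and (9), the probability that one of these two bounds fails at a given event with $\tau\le3t$ is at most $4\exp(-cN/t^{1/4})$. There are $O(Lt)$ such events, so a union bound completes the proof. ∎

The first regime seen in Ref. 6 thus appears here exactly. On a tilted substrate, noise reduction postpones any crossover out of it beyond $N^{4-\epsilon}$ layers.

A current can arise only from rare violations of (5). To find its sign we need a few properties of the kernels on a fixed ring. Norms are in $\ell^2$, and $R(e)=\frac12\|A-A(\cdot+e)\|^2$.

**Lemma.** *$V=\|A\|^2$ is finite, and $A(0)=B(0)=1/3$. For $e\ne0$,*

$$B(e)\le\frac{\sqrt8}{9},\qquad R(e)\ge\frac1{18},\qquad\text{while}\qquad R(\pm\sigma)\le\frac16 .\tag{10}$$

*Proof.* Replace $U$ by $\rho U$ with $0<\rho<1$. The resulting kernel $K_\rho$ is in $\ell^2$, since $\|Q^{-1}\|\le1$ by (7). From $QK_\rho=\rho UK_\rho+\delta_0$ and $(UK_\rho)(0)=0$ we get

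$$\|K_\rho\|^2+3\|(1-S)^2K_\rho\|^2=\rho^2\|K_\rho\|^2+1 .$$

Letting $\rho\to1$ gives $\|B\|^2\le1/3$. Hence $R(\pm\sigma)=\|B\|^2/2\le1/6$.

Since $2m<1-m$, only the term $n=0$ of $K$ contributes at $0$, $\sigma$ and $2\sigma$. This gives $A(0)=1/3$, and $B=1/3,\,-1/3,\,-1/9$ at these three points. The squares of all other values of $B$ sum to at most $1/3-19/81=8/81$, which proves the first bound.

The kernel $A$ vanishes at every $e\ne0$ with $\tau(e)\le0$, and $R(e)=R(-e)$. Therefore $R(e)\ge A(0)^2/2=1/18$.

Finally, (7) gives $(1-W)K=(1-S)B+S\delta_0\in\ell^2$. On the ring $W^M=S^L$, so $\sum_{r=0}^{L-1}S^rA=(1-W^M)K\in\ell^2$. Each $S^rA-A$ is a finite sum of shifts of $-B$. Thus $LA\in\ell^2$. ∎

**Theorem 2.** *There is an absolute constant $m_0>0$ with the following property. For every ring with $0<m\le m_0$ there are $\epsilon,t_0>0$ such that, for all large $N$,*

$$J(t)>0\qquad\text{for}\quad t_0\le t\le e^{\epsilon N}.$$

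*If $t\to\infty$ with $\ln t=o(N)$, then $J(t)=e^{-N(I+o(1))}$, where $I=\dfrac{m^2}{2V}[1+O(m)]$.*

*Proof.* Throughout, $O(m)$ carries an absolute constant.

We first follow a single defect. Suppose that $g(e)=-\gamma\le0$ at $e=(x,n)$, with $\gamma$ small and the terraces wide. By (6), the counter at $x$ fills at time $T_2-3\gamma$, while the foot of the step is still at $x+2$. A one-site island appears at $x$, and two stages follow.

| Stage | $r_{x-2}$ | $r_{x-1}$ | $r_x$ | $r_{x+1}$ | $r_{x+2}$ | Duration | $\sum_yD_y$ |
|---|---|---|---|---|---|---|---|
| until $x+2$ rises | 0 | 5/2 | 0 | 3/2 | 2 | $9\gamma/2$ | 0 |
| until $x+1$ rises | 0 | 2 | 0 | 3 | 0 | $\Delta=g(e-\sigma)-9\gamma/4$ | $+1$ |

In the second stage $x+1$ is a hole with $k=2$. The moves are $x-2\to x-1$, $x\to x+1$ and $x+2\to x+1$, so two are uphill and one is downhill. Afterwards the foot of the step is at $x-1$, and the staircase is restored.

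Record as $T(e)$ the moment at which the hole is filled. Comparing the table with (6) shows that the times again solve (6), with the following amounts added to $\xi$ at $e-2\sigma,\dots,e+2\sigma$:

$$\tfrac92\gamma,\quad-\tfrac{27}4\gamma,\quad\tfrac92\gamma,\quad-\Delta-\tfrac{27}4\gamma,\quad\Delta+\tfrac92\gamma .$$

The gap at any $e'\ne e$ therefore becomes $F(e,e')+O(\gamma\sqrt V)$, where

$$F(e,e')=g(e')-g(e-\sigma)\,B(e'-e-\sigma).\tag{11}$$

Suppose that all $F(e,e')$ exceed a fixed positive constant, that $\gamma$ is small enough, and that the terraces stay wide. Then this construction is the true trajectory, and $\int\sum_yD_y\,dt=\Delta>0$.

We next show that every other departure from (5) is exponentially rarer. Since $V\ge1/9$ and $|A|\le\sqrt V$, we have $\theta|A|\le6m$ for $0\le\theta\le2m/V$. The equation $m=\theta\sum A^2/(1+\theta A)$ thus has a root $\theta=(m/V)[1+O(m)]$. This root maximizes $\theta m-\sum\psi(-\theta A)$, and the maximum is

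$$I=\tfrac12\theta m\,[1+O(m)]=O(m^2).$$

For small $m$, large $N$ and any $\gamma_0\ge0$, Eq. (4) gives

$$P[g(e)\le-\gamma_0]\le e^{-N(I+\theta\gamma_0)},\qquad P[g(e)\ge4m]\le e^{-2NI},\qquad P[|\eta|\ge\tfrac14]\le e^{-2NI}.\tag{12}$$

The most likely noise that closes the gap at $e$ is $\eta^*(e'')=\psi'(-\theta A(e-e''))$. Let a star denote a value computed from (8) with this noise, so that $g^*(e)=0$. Abbreviate $A=A(e-e'')$ and $A'=A(e'-e'')$. Then, for $e'\ne e$,

$$g^*(e')=\theta\sum_{e''}\frac{(A-A')A}{1+\theta A}=\theta R(e'-e)\,[1+O(m)].\tag{13}$$

Here we used $\sum(A-A')A=R$. The denominators change this sum by at most $C\theta V\sqrt R$, which is $O(m)R$ because $R\ge1/18$.

It follows that $F^*(e,e+\sigma)=\theta R(\sigma)[2/3+O(m)]$. For every other $e'\ne e$, the Lemma gives

$$F^*(e,e')\ge\theta\Big[\frac1{18}-\frac16\cdot\frac{\sqrt8}9-O(m)\Big].$$

Since $(3-\sqrt8)/54>1/400$, we have $F^*\ge\theta/400$ in all cases when $m$ is small.

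As a function of $\eta$, $F$ is affine with coefficients of norm at most $2\sqrt V$. Apply (4) to $\exp\{-N[\theta g(e)+s(F-\theta/800)]\}$ and expand $\psi$ in the small parameter $s>0$. This gives

$$P\big[g(e)\le0,\ F(e,e')\le\theta/800\big]\le\exp\{-N(I+s\theta/800-Cs^2V)\}.\tag{14}$$

Fix $s$ so that the rate in (14) exceeds $I$. Fix $\gamma_0>0$ so small that $F>\theta/800$ and $\gamma<\gamma_0$ validate the construction above. Call a realization *bad* if any of the events in (12) or (14) occurs with $\tau(e),\tau(e')\le3t+4$. For some $\delta>0$,

$$P[{\rm bad}]\le Ct^2e^{-N(I+\delta)} .$$

Consider a realization that is not bad. Either all gaps with $\tau\le3t$ are positive, or one of them lies in $(-\gamma_0,0]$ and we apply the construction to it. In both cases all gaps are below $6m$ and $T_2-T'_{-1}\ge3/4-O(m)$, so the terraces are wide. Each layer takes a time between $1/2$ and $3/2$, so the events considered cover the interval $[0,t]$. In the first case no current flows. In the second there is exactly one defect, and it carries material uphill.

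It remains to bound the probability of a defect from below. For a fixed event $e_0$, the gap $g(e_0)$ is a finite combination of independent gamma variables with shape parameters proportional to $N$. By Cramér's theorem [17], $-N^{-1}\ln P[g(e_0)<0]$ tends to the maximum that defines $I$, with the sum restricted to the noise present after $t=0$. By concavity this maximum tends to $I$ as $\tau(e_0)\to\infty$.

Given $0<\delta'\le\delta/4$, choose $e_0$ with rate below $I+\delta'$, and put $t_0=2\tau(e_0)+2$. A defect at $e_0$ is then complete by time $t_0$. Since $|D_x|\le1$, for $t\ge t_0$ and large $N$ we obtain

$$\frac ct\,e^{-N(I+\delta')}-Ct^2e^{-N(I+\delta)}\le J(t)\le Ct^2e^{-NI}.$$

The left side is positive for $t\le e^{\delta N/8}$. As $\delta'$ is arbitrary, the second assertion follows as well. ∎

We now turn to 2+1 D and write ${\bf m}=(a,b)$. By symmetry it suffices to treat $0\le a\le b$. Here ideal step flow itself carries a current.

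**Theorem 3.** *The current of ideal step flow, averaged over one period, is*

$$j_1=0,\qquad j_2=\max\{0,\ \min(a,\ b-a,\ 1+a-3b,\ 1-a-2b)\}.\tag{15}$$

*Proof.* Let $\phi\in(0,1]$ be the time remaining until a site next rises. Over one period $\phi$ is uniformly distributed, and $k=1_{\phi\le a}+1_{\phi\le b}$. The neighbors in the directions $\pm{\bf e}_1$ and $\pm{\bf e}_2$ have phases $\phi\mp a$ and $\phi\mp b$ modulo 1.

Consider first the sites with $k<2$ that have a neighbor with $k=2$. Their particles move to a uniformly chosen such neighbor. The reflection $\phi\to a-\phi$ (mod 1) preserves the set $\{k=2\}$ and exchanges opposite neighbors. These moves therefore average to zero.

All remaining moves start from a site with $k=0$ that has no neighbor with $k=2$. This means

$$a+b<\phi\le1-a,\qquad\phi\notin(1-b,\,1-b+a].$$

Both neighbors along ${\bf e}_1$ then have $k=0$, so $j_1=0$. The neighbor at $+{\bf e}_2$ has $k=1$ exactly when $\phi\le2b$. The neighbor at $-{\bf e}_2$ has $k=1$ exactly when $\phi>1-b+a$.

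The mean displacement is thus $+1$ for $a+b<\phi\le\min(2b,1-b)$, it is $-1$ for $\max(2b,1-b+a)<\phi\le1-a$, and it is zero otherwise. With $c=1-a-2b$,

$$j_2=[\min(b-a,c)]_+-[\min(b-2a,c)]_+ .$$

Separating the cases $b\le2a$ and $b>2a$ gives (15). ∎

The current is uphill inside the quadrilateral with vertices $(0,0)$, $(0,\frac13)$, $(\frac15,\frac25)$ and $(\frac13,\frac13)$, and it vanishes elsewhere. Its maximum is $\frac16$, reached at $(\frac16,\frac13)$. Because $\nu_{11}=0$ throughout $0<a<b$, the EW term is nowhere positive definite. Inside the quadrilateral $\partial j_2/\partial a=\pm1$, so the term is indefinite. Equation (15) vanishes for tilts exactly along an axis or a diagonal, where the currents of Ref. 10 were measured. Those currents are therefore not produced by ideal step flow.

We now show that the instability suggested by (15) occurs in the random model. Let $0<a<b<1/3$ and $b\ne2a$. Write $T_{ij}=T(x+i{\bf e}_1+j{\bf e}_2,n)$, with a prime for layer $n-1$. In ideal step flow every event satisfies

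$$\begin{aligned}
b>2a:\quad&T'_{0,-1}<T_{02}<T_{11}<T_{01}<T_{20}<T_{10}<T_{00}<T_{-1,0}<T_{1,-1}<T_{0,-1},\\
b<2a:\quad&T'_{0,-1}<T_{02}<T_{11}<T_{20}<T_{01}<T_{10}<T_{00}<T_{1,-1}<T_{-1,0}<T_{0,-1}.
\end{aligned}\tag{16}$$

Let $t_*$ be the smallest $\tau(e)$ at which (16) fails. Such a failure needs a deformation of fixed size, whereas the noise is of order $N^{-1/2}$. A linearly stable flow on a fixed lattice would therefore keep this order for a time exponential in $N$.

**Theorem 4.** *Fix rational slopes as above and $\alpha>0$. There are constants $L_0$ and $c,C>0$ such that, as $N\to\infty$ with $L_0\le L\le N^\alpha$,*

$$P[c\ln N\le t_*\le C\ln N]\to1 .$$

*The constants $L_0$ and $C$ do not depend on the slopes. For integer times $1\le t\le c\ln N$, ${\bf J}(t)$ tends to (15).*

*Proof.* While (16) holds, $k(x)$ equals 0 on $(T'_{00},T_{01})$, 1 on $(T_{01},T_{10})$ and 2 on $(T_{10},T_{00})$. Applying this to $x$ and its neighbors gives the following moves for a particle landing at $x$. At all other times it stays.

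| Move | $b>2a$ | $b<2a$ |
|---|---|---|
| $+{\bf e}_2$ | $(T_{02},T_{01})$ | $(T_{02},T_{20})$ |
| $+{\bf e}_1$ or $+{\bf e}_2$, equally | never | $(T_{20},T_{01})$ |
| $+{\bf e}_1$ | $(T_{20},T_{10})$ | $(T_{01},T_{10})$ |
| $-{\bf e}_1$ | $(T_{00},T_{-1,0})$ | $(T_{00},T_{1,-1})$ |
| $-{\bf e}_1$ or $-{\bf e}_2$, equally | never | $(T_{1,-1},T_{-1,0})$ |
| $-{\bf e}_2$ | $(T_{-1,0},T_{0,-1})$ | $(T_{-1,0},T_{0,-1})$ |

Adding what $x$ keeps to what it receives from its four neighbors turns (3) into

$$\begin{aligned}
b>2a:\quad&5T_{00}-3T_{10}+T_{20}-2T_{01}+T_{02}-T_{-1,1}-T'_{0,-1}=\xi,\\
b<2a:\quad&4T_{00}-3T_{10}-T_{01}+T_{02}+T_{2,-1}-T_{-1,1}-T'_{0,-1}=\xi .
\end{aligned}\tag{17}$$

At an event $e$ this uses (16) only for $\tau\le\tau(e)+2$. Every term other than $T_{00}$ has a smaller $\tau$, by less than 1, so (17) is again a recursion. The deviation $f=T-\tau$ satisfies it with $\eta$ on the right.

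For the lower bound, the recursion gives $|f(e)|\le C_1^{\tau(e)+1}\max|\eta|$, with $C_1$ depending on the slopes. By (4), with probability tending to one, $|\eta|\le N^{-1/3}$ for all events with $\tau\le\ln N$. For small $c$, the solution of (17) then has $f=o(1)$ uniformly for $\tau\le2c\ln N$. It satisfies (16), so it is the true trajectory. The table shows that its current tends to (15).

For the upper bound, insert $f=e^{\omega\tau+i\kappa\cdot x}$, with $\kappa\in(2\pi/L)\mathbb Z^2$, into the homogeneous recursion. Put $X=e^{i\kappa_1-\omega a}$ and $Y=e^{i\kappa_2-\omega b}$. In the two cases we obtain

$$\begin{aligned}
e^{-\omega}&=Y(5-3X+X^2-2Y+Y^2-Y/X),\\
e^{-\omega}&=Y(4-3X-Y+Y^2+X^2/Y-Y/X).
\end{aligned}\tag{18}$$

With $X=e^u$ and $Y=e^v$, the right sides equal $1+uv$ and $1+v^2-uv$ up to cubic terms. The implicit function theorem gives a root

$$\omega=\kappa_1\kappa_2+O(|\kappa|^3)\quad(b>2a),\qquad\omega=\kappa_2^2-\kappa_1\kappa_2+O(|\kappa|^3)\quad(b<2a),\tag{19}$$

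uniformly in the slopes and in agreement with (15). For $L\ge L_0$ we can therefore choose an allowed $\kappa$ with $|\omega|\le1$ and ${\rm Re}\,\omega\ge\omega_0$, where $\omega_0>0$ is an absolute constant.

For $t\ge2$ define

$$Z=\sum_{0<\tau(e)\le t}e^{-\omega\tau(e)-i\kappa\cdot x}\,\eta(e).$$

A variable $\eta(e)$ with $1<\tau(e)\le2$ has density at most $C\sqrt N$. Conditioning on all the others gives $P[|Z|\le y]\le C\sqrt N\,y$.

If $t_*>t+2$, we may substitute (17) for each $\eta$ in $Z$. By (18), the coefficient of every $f(e)$ with $\tau(e)\le t-1$ cancels. Hence

$$|Z|\le Ce^{-\omega_0t}\sum_{t-1<\tau(e)\le t}|f(e)| .$$

While (16) holds, neighboring heights differ by at most one. Moreover, the rates $r$ at $x$ and its neighbors always sum to at least one. By (3), $T(x,n)-T(x,n-1)$ is thus at most the sum of the $\xi$ at these five sites in layers $n-1$, $n$ and $n+1$. The last sum over $|f|$ is therefore bounded by a random variable $\Xi$ with $\langle\Xi\rangle\le CL^2t$. Separating the cases $\Xi>y$ and $\Xi\le y$ gives

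$$P[t_*>t+2]\le C\inf_{y>0}\Big(\frac{L^2t}y+\sqrt N\,e^{-\omega_0t}y\Big)\le C\big(L^2t\sqrt N\,e^{-\omega_0t}\big)^{1/2}.$$

This tends to zero for $t=(2\alpha+1)\,\omega_0^{-1}\ln N$. ∎

In conclusion, for large $N$ the WV model on a tilted substrate can be analyzed directly from its rules. The arrival times obey an exact linear equation for as long as their local order is preserved. In 1+1 D this yields the regime $\beta=3/8$ with its amplitude. It also shows that the leading current comes from a one-site island next to a hole and points uphill. An uphill current therefore needs neither a step-edge barrier nor edge diffusion, and the downhill sign found in simulations cannot be assumed to persist under noise reduction. In 2+1 D the noiseless current is given by (15). Step flow at a generic small tilt is unstable, with a growth rate that stays finite however small the tilt.

The EW behavior proposed in Ref. 6 thus fails on these vicinal surfaces in 2+1 D, and the downhill current on which it rests is absent in 1+1 D in the regime of Theorem 2. Our arguments do not reach slopes of order $N^{-1/2}$ or smaller, where the order of neighboring arrival times is random. The sign of the current at those slopes, and with it the final scaling regime of an untilted surface in 1+1 D, remains unproved.

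---

[1] J. Krug, Adv. Phys. **46**, 139 (1997).

[2] M. Schroeder, M. Siegert, D. E. Wolf, J. D. Shore, and M. Plischke, Europhys. Lett. **24**, 563 (1993).

[3] S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. London A **381**, 17 (1982).

[4] D. E. Wolf and J. Villain, Europhys. Lett. **13**, 389 (1990).

[5] J. Krug, M. Plischke, and M. Siegert, Phys. Rev. Lett. **70**, 3271 (1993).

[6] P. Šmilauer and M. Kotrla, Phys. Rev. B **49**, 5769 (1994); cond-mat/9401075.

[7] J. Kertész and D. E. Wolf, J. Phys. A **21**, 747 (1988).

[8] L. Brendel, H. Kallabis, and D. E. Wolf, Phys. Rev. E **58**, 664 (1998).

[9] P. Punyindu and S. Das Sarma, Phys. Rev. E **57**, R4863 (1998); cond-mat/9803332.

[10] S. Das Sarma, P. Punyindu Chatraphorn, and Z. Toroczkai, Phys. Rev. E **65**, 036144 (2002); cond-mat/0106495.

[11] P. Punyindu Chatraphorn, Z. Toroczkai, and S. Das Sarma, Phys. Rev. B **64**, 205407 (2001); cond-mat/0101315.

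[12] O. Pierre-Louis, M. R. D'Orsogna, and T. L. Einstein, Phys. Rev. Lett. **82**, 3661 (1999); M. V. Ramana Murty and B. H. Cooper, *ibid.* **83**, 352 (1999).

[13] W. Kanjanaput, S. Limkumnerd, and P. Chatraphorn, arXiv:1004.1480. The idea of counting WV moves near a kink to identify a local uphill current is due to this paper and Ref. 11.

[14] P. Politi and J. Krug, Surf. Sci. **446**, 89 (2000); cond-mat/9908152.

[15] C. A. Haselwandter and D. D. Vvedensky, Phys. Rev. E **76**, 041115 (2007); **77**, 061129 (2008).

[16] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, New York, 1986), Chap. 6, Sec. 4.

[17] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, New York, 1998), Sec. 2.2.
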